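\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\D}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}\nolimits}

\begin{document}

\title{Dilations and enhanced dissipation\\ for the Lamb-Oseen vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gallay's theorem on the axisymmetrization of a rapidly
rotating Lamb-Oseen vortex. The main observation is that the linearized Euler
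operator, nonlocal term included, has a positive commutator with the generator
of dilations. As a consequence, the correlation between a perturbation and a
slightly dilated copy of it can be added to the usual weighted energy to form a
Lyapunov functional, which applies directly to the nonlinear equation. No
resolvent estimate is used. The argument also removes the logarithmic losses
from the original statement, both in the size of the perturbations and in the
decay rate.
\end{abstract}

\section{Introduction}\label{sec1}

The angular velocity of a planar vortex depends on the distance to its center,
so that any non-radial disturbance is wound into a spiral. When the Reynolds
number is large, viscosity erases this spiral long before it affects the vortex
itself \cite{RY,BL}. For the Lamb-Oseen vortex, this mechanism was justified at
the nonlinear level by Gallay \cite{Ga}, who used the resolvent bounds of Li,
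Wei, and Zhang \cite{LWZ} as a starting point. The aim of this paper is to obtain
the same result, in a slightly stronger form, by an energy estimate that is
independent of both works.

Let us describe the setting. In the self-similar variables
$\xi = x/\sqrt{\nu(t+t_0)}$ and $\tau = \log(1+t/t_0)$, where $\nu$ is the
viscosity and $t_0 > 0$, the rescaled vorticity $w = (t+t_0)\,\omega$ of a
two-dimensional Navier-Stokes flow solves
\begin{equation}\label{weq}
  \partial_\tau w + (K_{BS}*w)\cdot\nabla w \,=\, \cL w \,:=\,
  \Delta w + \frac12\,\xi\cdot\nabla w + w\,, \qquad
  K_{BS}(\xi) \,=\, \frac{1}{2\pi}\,\frac{\xi^\perp}{|\xi|^2}\,.
\end{equation}
The {\em Lamb-Oseen vortices} are the equilibria $\alpha G$, where
$\alpha \in \R$ is the circulation Reynolds number and
\begin{equation}\label{Gdef}
  G(\xi) \,=\, \frac{1}{4\pi}\,e^{-|\xi|^2/4}\,, \qquad
  v^G(\xi) \,:=\, (K_{BS}*G)(\xi) \,=\, \frac{1}{2\pi}\,
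  \frac{\xi^\perp}{|\xi|^2}\Bigl(1 - e^{-|\xi|^2/4}\Bigr)\,.
\end{equation}
Perturbations are measured in the space $X = L^2(\R^2,G^{-1}\dd\xi)$, and are
taken in the subspace
\[
  X_1 \,=\, \Bigl\{w \in X \,\Big|\, \int_{\R^2} w\dd\xi = \int_{\R^2}\xi_1 w\dd\xi
  = \int_{\R^2}\xi_2 w\dd\xi = 0\Bigr\}\,.
\]
We write $P_r$ for the average over the polar angle, which is the orthogonal
projection onto radial functions. For each $w_0 \in X$, equation \eqref{weq} has
a unique mild solution $w \in C^0([0,\infty),X)$ with $w(0) = w_0$, see
\cite{GW} and \cite[Proposition~1.1]{Ga}. This fact only serves to specify which
solution is meant in the following statement.

\begin{thm}\label{thm:main}
There are constants $C_1 > 0$ and $\kappa > 0$ with the following property. If
$\alpha \in \R$ and if $w_0 \in \alpha G + X_1$ satisfies
\begin{equation}\label{basin}
  \|w_0 - \alpha G\|_X \,\le\, C_1\,(1+|\alpha|)^{1/6}\,,
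\end{equation}
then the solution of \eqref{weq} with initial data $w_0$ obeys, for all
$\tau \ge 0$, the bounds
\begin{align}\label{decay1}
  \|w(\tau) - \alpha G\|_X \,&\le\, 2\,e^{-\tau}\,\|w_0 - \alpha G\|_X\,, \\
  \label{decay2}
  \|(1-P_r)w(\tau)\|_X \,&\le\, 2\exp\bigl(-\kappa(1+|\alpha|)^{1/3}\tau\bigr)\,
  \|(1-P_r)w_0\|_X\,.
\end{align}
\end{thm}

\begin{rems}\quad\\[1mm]
{\bf 1.} In \cite[Theorem~1.3]{Ga}, the radius in \eqref{basin} and the rate in
\eqref{decay2} are both divided by $\log(2+|\alpha|)$, and the norm in the
right-hand side of \eqref{decay2} is that of the whole perturbation. Since
$(1-P_r)G = 0$ and $\log(2+|\alpha|) \ge \log 2$, that theorem follows from
Theorem~\ref{thm:main}, with $C_1$ and $\kappa$ multiplied by $\log 2$.\\[1mm]
{\bf 2.} The exponent $1/3$ is sharp for the linearized equation, see
Remark~\ref{rem:linear}. We make no claim about the optimality of the exponent
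$1/6$.
\end{rems}

The existing proof has three stages. The first and longest is the resolvent
bound of \cite{LWZ}, which came after results on model operators \cite{GGN} and
on high angular modes \cite{De}. It requires a discussion of several regimes of
the spectral parameter and, for the first angular mode, the construction of a
wave operator. The second stage converts that bound into a semigroup estimate.
This is done by contour integration in \cite{Ga}. It can now be done without
logarithmic loss thanks to Wei's version of the Gearhart-Pr\"uss theorem
\cite{Wei}, see \cite[Section~4.1]{DG}. In the third stage, the nonlinearity is
controlled through Duhamel's formula and logarithmic inequalities for the
Biot-Savart law.

All three stages are replaced here by the study of one functional. Let $f$ be the
non-radial part of $G^{-1/2}(w - \alpha G)$, let
$\eps = (1+|\alpha|)^{-1/3}$, and let $\delta > 0$ be a small absolute constant.
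We consider
\begin{equation}\label{Phiintro}
  \Phi(f) \,=\, \int_{\R^2} f(\xi)^2\dd\xi \,+\, 2\delta\sgn(\alpha)\,e^{\eps}
  \int_{\R^2} (\partial_\theta^{-1}f)(\xi)\,f(e^\eps\xi)\dd\xi\,.
\end{equation}
The second integral detects the winding of the spiral. Its rate of change under
the inviscid linearized flow is given by an explicit quadratic form, whose
positivity reduces to two one-dimensional Hardy inequalities. Because dilations
are bounded operators on the energy space, the viscous and nonlinear terms can be
estimated exactly as in the standard energy inequality.

Several ideas behind this construction are borrowed. Positive commutators with
the generator of dilations are classical for Schr\"odinger operators \cite{Mo}.
Grenier, Nguyen, Rousset, and Soffer \cite{GNRS} brought the conjugate operator
method to the study of shear flows, with estimates that are localized in the
spectrum. The addition of a small cross term to the energy is the principle of
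hypocoercivity \cite{Vi}, which was applied to a local model of the present
problem in \cite{GGN}, and to the Poiseuille flow, with its nonlocal term, in
\cite{CEW}. Cross terms that are bounded in $L^2$ appear in the work of
Dolbeault, Mouhot, and Schmeiser \cite{DMS}, and finite differences are used to
prove enhanced dissipation in \cite{ABN}. Hardy-type inequalities for another
quadratic form attached to the Gaussian vortex can be found in \cite{GS}. To our
knowledge, the commutator bound of Proposition~\ref{prop:pos} and the functional
\eqref{Phiintro} are new.

Section~\ref{sec2} is devoted to the commutator, and Section~\ref{sec3} to the
functional $\Phi$. Theorem~\ref{thm:main} is proved in Section~\ref{sec4}. The
appendix contains elementary bounds on the velocity field and the routine
justification of the energy identities. Throughout the paper, $C$ denotes a
positive absolute constant which may change from line to line.

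\section{A positive commutator for the linearized operator}\label{sec2}

\subsection{Conjugation with the Gaussian weight}\label{subsec2.1}

We use polar coordinates $(r,\theta)$, and we set $s = r^2/4$ and
$g = e^{-s/2}$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to
the real space $L^2 = L^2(\R^2)$, so that $\|gf\|_X = \sqrt{4\pi}\,\|f\|$. The
operator
\[
  A \,:=\, -g^{-1}\cL\,g \,=\, -\Delta + \frac{r^2}{16} - \frac12
\]
is a harmonic oscillator. Its form domain $V$ is equipped with the norm
\[
  \|f\|_V^2 \,=\, \|\nabla f\|^2 + \frac{1}{16}\,\|rf\|^2\,, \qquad
  \hbox{so that}\quad \langle Af,f\rangle \,=\, \|f\|_V^2 - \frac12\|f\|^2
  \,=\, \Bigl\|\nabla f + \frac{\xi}{4}f\Bigr\|^2\,.
\]
In particular $\|f\|^2 \le 2\|f\|_V^2$ and
$|\langle Af,h\rangle| \le \|f\|_V\|h\|_V$. The eigenvalues of $A$ are
$0,\frac12,1,\dots$, and the first two eigenspaces are spanned by $g$ and by
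$\xi_1g,\xi_2g$. The orthogonal complement of these three functions is
$\cH = g^{-1}X_1$, hence
\begin{equation}\label{gap}
  \langle Af,f\rangle \,\ge\, \|f\|^2 \quad\hbox{and}\quad
  \langle Af,f\rangle \,\ge\, \frac23\,\|f\|_V^2\,, \qquad
  \hbox{for all } f \in \cH\cap V\,.
\end{equation}

We decompose $f = f_r + f_\perp$, where $f_r = P_rf$, and we introduce the spaces
\[
  Y \,=\, \{f \in L^2 \,|\, P_rf = 0\}\,, \qquad Z \,=\, Y\cap\cH\,, \qquad
  \cC \,=\, Y \cap C_c^\infty(\R^2)\,.
\]
Note that $f_\perp \in Z$ whenever $f \in \cH$, and that $\cC$ is dense both in
$Y$ and in $Y\cap V$. Wirtinger's inequality on circles gives
\begin{equation}\label{Wirt}
  \|f/r\| \,\le\, \|\nabla f\|\,, \qquad \hbox{if } P_rf = 0\,.
\end{equation}

To a function $f$ we associate the vorticity $\zeta = gf$ and the velocity
$v[f] = K_{BS}*\zeta$. If $f \in Y$, we also use the stream function
$\psi = -\frac{1}{2\pi}\log|\cdot|*\zeta$, which satisfies $-\Delta\psi = \zeta$,
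$P_r\psi = 0$, and $\xi\cdot v[f] = \partial_\theta\psi$. For $f \in \cC$ we have
$\psi = O(r^{-1})$ and $\nabla\psi = O(r^{-2})$ at infinity, so that
$\|\psi/r\|^2 \le \|\nabla\psi\|^2 = \langle\psi,\zeta\rangle \le
\|\psi/r\|\,\|r\zeta\|$. By density,
\begin{equation}\label{psibd}
  \|\psi/r\| \,\le\, \|r\zeta\|\,, \qquad \hbox{for all } f \in Y\,.
\end{equation}
The formula
\begin{equation}\label{Mdef}
  Mf \,=\, \phi(s)f - g\psi\,, \qquad \phi(s) \,=\, \frac{1-e^{-s}}{s}\,,
\end{equation}
therefore defines a bounded symmetric operator on $Y$, which commutes with
rotations.

We now substitute $w = \alpha G + gf$ into \eqref{weq}. Since
$v^G = \frac{1}{8\pi}\phi\,\xi^\perp$ and $\nabla G = -\frac{1}{8\pi}g^2\xi$, and
since radial vorticities generate azimuthal velocities, we find
\begin{equation}\label{feq}
  \partial_\tau f + Af + \frac{\alpha}{8\pi}\,\partial_\theta Mf_\perp \,=\, N(f,f)\,,
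  \qquad N(f_1,f_2) \,=\, -g^{-1}\div\bigl(v[f_1]\,gf_2\bigr)\,.
\end{equation}
The operator $\partial_\theta M : f \mapsto \phi\,\partial_\theta f -
g\,\xi\cdot v[f]$ is bounded from $Y\cap V$ into $Y$, because $r\phi$ is bounded
and \eqref{BS2} holds. As $M$ is symmetric and commutes with rotations, we have
\begin{equation}\label{skew}
  \langle\partial_\theta Mf,f\rangle \,=\, 0\,, \qquad \hbox{for all }
  f \in Y\cap V\,.
\end{equation}
Finally, an integration by parts shows that
\begin{equation}\label{Nbd}
  \langle N(f_1,f_2),h\rangle \,=\, \int_{\R^2} f_2\,v[f_1]\cdot
  \Bigl(\nabla h + \frac{\xi}{4}h\Bigr)\dd\xi \,\le\,
  \|v[f_1]\|_{L^\infty}\|f_2\|\,\|h\|_V\,.
\end{equation}

\subsection{The commutator with the generator of dilations}\label{subsec2.2}

The computations below involve the function
\begin{equation}\label{pdef}
  p(s) \,=\, \frac{e^s - 1 - s}{s^2} \,=\, \sum_{j=0}^\infty \frac{s^j}{(j+2)!}\,,
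  \qquad \hbox{which solves}\quad p' \,=\, \Bigl(1-\frac2s\Bigr)p + \frac1s\,.
\end{equation}
The differential rotation of the vortex is measured by the weight
$q(s) = -s\phi'(s) = se^{-s}p(s)$. It satisfies $q \le 1$, and it is bounded from
above and from below by positive multiples of $r^2/(1+r^4)$. We denote
\[
  \|f\|_*^2 \,=\, \int_{\R^2} q\,f^2\dd\xi \,=\, \int_{\R^2} s\,p\,\zeta^2\dd\xi\,.
\]
As $1/q \le C(r^2 + r^{-2})$, the Cauchy-Schwarz inequality and \eqref{Wirt}
imply
\begin{equation}\label{interp}
  \|f\|^2 \,\le\, \|q^{-1/2}f\|\,\|f\|_* \,\le\, C\,\|f\|_V\|f\|_*\,, \qquad
  \hbox{for all } f \in Y\cap V\,.
\end{equation}

Let $B = \xi\cdot\nabla + 1$. For $f_1,f_2 \in Y$, with vorticities $\zeta_i$ and
stream functions $\psi_i$, we define
\begin{equation}\label{Qdef}
  Q(f_1,f_2) \,=\, \int_{\R^2}\Bigl(s\,p\,\zeta_1\zeta_2 + \frac{1-s}{2}\,
  \bigl(\psi_1\zeta_2 + \psi_2\zeta_1\bigr)\Bigr)\dd\xi\,.
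\end{equation}

\begin{lem}\label{lem:comm}
We have $|Q(f_1,f_2)| \le C\|f_1\|_*\|f_2\|_*$ for all $f_1,f_2 \in Y$. Moreover,
\begin{equation}\label{comm}
  \langle Mf_1,Bf_2\rangle + \langle Mf_2,Bf_1\rangle \,=\, 2\,Q(f_1,f_2)\,,
  \qquad \hbox{for all } f_1,f_2 \in \cC\,.
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from \eqref{psibd} and from the bound
$p \ge (1+s)^2/24$, which give
\[
  \int_{\R^2}(1+s)\,|\psi_1\zeta_2|\dd\xi \,\le\, \|r\zeta_1\|\,\|(1+s)r\zeta_2\|
  \,\le\, C\,\|f_1\|_*\|f_2\|_*\,.
\]
By polarization, it is enough to prove \eqref{comm} for $f_1 = f_2 = f$. Since
$fBf = \frac12\div(\xi f^2)$ and $\xi\cdot\nabla\phi = 2s\phi'$, we have
$\langle\phi f,Bf\rangle = \|f\|_*^2$. Next, $gBf = \div(\xi\zeta) + (s-1)\zeta$,
and
\[
  \int_{\R^2}\psi\div(\xi\zeta)\dd\xi \,=\, \int_{\R^2}(\xi\cdot\nabla\psi)
  \Delta\psi\dd\xi \,=\, \int_{\R^2}\div\Bigl((\xi\cdot\nabla\psi)\nabla\psi -
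  \frac{\xi}{2}\,|\nabla\psi|^2\Bigr)\dd\xi \,=\, 0\,.
\]
Thus $-\langle g\psi,Bf\rangle = \int(1-s)\psi\zeta\dd\xi$, and
$\langle Mf,Bf\rangle = Q(f,f)$.
\end{proof}

\subsection{Positivity of the commutator}\label{subsec2.3}

The next result is the core of the paper.

\begin{prop}\label{prop:pos}
There is a constant $c_0 > 0$ such that $Q(f,f) \ge c_0\|f\|_*^2$ for all
$f \in Z$.
\end{prop}

\begin{proof}
Both quadratic forms are continuous on $Y$, and both are diagonalized by Fourier
series in $\theta$. We may thus suppose that $\zeta = W(s)\cos(n\theta)$ or
$\zeta = W(s)\sin(n\theta)$, with $n \ge 1$ and $W \in C_c^\infty(0,\infty)$. If
$n = 1$, the condition $f \in Z$ means that
\begin{equation}\label{moment}
  \int_0^\infty s^{1/2}\,W\dd s \,=\, 0\,.
\end{equation}
The radial profile $\Psi(s)$ of the stream function solves
\begin{equation}\label{Psieq}
  -(s\Psi')' + \frac{n^2}{4s}\,\Psi \,=\, W\,.
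\end{equation}
It is a multiple of $s^{n/2}$ for small $s$, and of $s^{-n/2}$ for large $s$. In
the rest of the proof, all integrals are taken over $(0,\infty)$ with respect to
$\D s$. Since $\D\xi = 2\dd s\dd\theta$, we have to show that
\[
  Q_n \,:=\, \int spW^2 + \int(1-s)\Psi W \,\ge\, c_0\int spW^2\,.
\]

\noindent{\bf Case 1: $n \ge 2$.} Let $b(s) = 1 - 1/p(3s/4)$, so that
$|b| \le 1$. The differential equation in \eqref{pdef} implies that
$b^2/s - b' = 1/s - 3/(4p(3s/4))$. Expanding the square and integrating by parts,
we obtain
\[
  0 \,\le\, \int s\Bigl(\Psi' + \frac{b}{s}\,\Psi\Bigr)^2 \,=\,
  \int\Bigl(s\Psi'^2 + \frac{\Psi^2}{s}\Bigr) - \int\frac{3\,\Psi^2}{4\,p(3s/4)}\,.
\]
By \eqref{Psieq}, the first integral in the right-hand side is at most
$\int\Psi W$, because $n^2/4 \ge 1$. Therefore
\begin{equation}\label{Qn}
  Q_n \,\ge\, \int\Bigl(spW^2 - s\Psi W + \frac{3\,\Psi^2}{4\,p(3s/4)}\Bigr)
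  \,\ge\, \int\Bigl(1 - \frac{s\,p(3s/4)}{3\,p(s)}\Bigr)\,spW^2\,,
\end{equation}
where we minimized the integrand with respect to $\Psi$. Now
\[
  3\,p(s) - s\,p(3s/4) \,=\, \frac32 + \sum_{j=1}^\infty
  \Bigl(3 - (j+2)\Bigl(\frac34\Bigr)^{j-1}\Bigr)\frac{s^j}{(j+2)!} \,>\, 0\,,
\]
since the sequence $(j+2)(3/4)^{j-1}$ starts at $3$ and is nonincreasing. The
ratio $s\,p(3s/4)/(3p(s))$ is thus smaller than $1$ on $[0,\infty)$. It is
continuous and tends to zero at infinity, so its supremum $\vartheta$ is smaller
than $1$. Hence \eqref{Qn} gives $Q_n \ge (1-\vartheta)\int spW^2$.

\medskip\noindent{\bf Case 2: $n = 1$.} We write $\Psi = s^{1/2}y$ and
$m = -s^2y'$, so that \eqref{Psieq} becomes $m' = s^{1/2}W$. The function $m$
vanishes for small $s$, and by \eqref{moment} it also vanishes for large $s$, as
does $y$. We have $\int spW^2 = \int p\,m'^2$, and two integrations by parts give
\[
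  \int(1-s)\Psi W \,=\, \int(1-s)\,y\,m' \,=\, -\int s^2yy' + \int\frac{1-s}{s^2}\,m^2
  \,=\, \int sy^2 - \int\frac{s-1}{s^2}\,m^2\,.
\]
On the other hand, using again the differential equation in \eqref{pdef}, we find
\[
  0 \,\le\, \int p\,\Bigl(m' + \Bigl(1-\frac2s\Bigr)m\Bigr)^2 \,=\,
  \int p\,m'^2 - \int\frac{2p + s - 2}{s^2}\,m^2\,.
\]
As $2p \ge 1 + s/3$, we have $2p + s - 2 \ge \frac43(s-1)$, hence
$\int(s-1)s^{-2}m^2 \le \frac34\int p\,m'^2$. We conclude that
$Q_1 \ge \frac14\int spW^2$, and the proposition holds with
$c_0 = \min(1-\vartheta,\frac14)$.
\end{proof}

\section{The Lyapunov functional}\label{sec3}

A cross term built on $B$ itself would cost one derivative. We use instead a
finite difference of the group generated by $B$, namely
\[
  (U_tf)(\xi) \,=\, e^t f(e^t\xi)\,, \qquad t \in \R\,.
\]
The operators $U_t$ are unitary in $L^2$ and commute with rotations. They
preserve $Y$ and $\cC$, and they satisfy $\|U_tf\|_V \le e^{|t|}\|f\|_V$. Since
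$(1+r^2)q$ is bounded, we have $\|Bf\|_* \le C\|f\|_V$. Integrating the identity
$\partial_tU_tf = BU_tf$, first for $f \in \cC$, we deduce that
\begin{equation}\label{Udiff}
  \|U_tf - f\|_* \,\le\, C\,|t|\,\|f\|_V\,, \qquad f \in Y\cap V\,, \quad |t| \le 1\,.
\end{equation}

\begin{lem}\label{lem:diff}
If $0 < \eps \le 1$ and $f \in Z\cap V$, then
\begin{equation}\label{diff}
  \langle Mf,(U_\eps - U_{-\eps})f\rangle \,\ge\, c_0\,\eps\,\|f\|_*^2 -
  C\,\eps^3\,\|f\|_V^2\,.
\end{equation}
\end{lem}

\begin{proof}
If $f \in \cC$, identity \eqref{comm} and the symmetry of $M$ show that the
derivative of the map $t \mapsto \langle MU_{t-\eps}f,U_tf\rangle$ is
$2Q(U_{t-\eps}f,U_tf)$. Hence
\[
  \langle Mf,(U_\eps - U_{-\eps})f\rangle \,=\, 2\int_0^\eps
  Q(U_{t-\eps}f,U_tf)\dd t\,.
\]
Both sides are continuous for the $L^2$ norm, so this formula holds for all
$f \in Y$. Assume now that $f \in Z\cap V$. By \eqref{Udiff}, both arguments of
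$Q$ lie within distance $C\eps\|f\|_V$ of $f$ in the norm $\|\cdot\|_*$. Using
Lemma~\ref{lem:comm}, then Proposition~\ref{prop:pos} and Young's inequality, we
obtain for $0 \le t \le \eps$
\[
  Q(U_{t-\eps}f,U_tf) \,\ge\, Q(f,f) - C\eps\|f\|_*\|f\|_V - C\eps^2\|f\|_V^2
  \,\ge\, \frac{c_0}{2}\,\|f\|_*^2 - C\eps^2\|f\|_V^2\,,
\]
and \eqref{diff} follows.
\end{proof}

From now on we fix $\alpha \in \R$, and we set
\begin{equation}\label{Sdef}
  \eps \,=\, (1+|\alpha|)^{-1/3}\,, \qquad
  S \,=\, \sgn(\alpha)\,\partial_\theta^{-1}(U_{-\eps} - U_\eps)\,.
\end{equation}
Here $\partial_\theta^{-1}$ is the primitive with zero angular mean. By Fourier
series, it is a skew-symmetric contraction on $Y$, and a contraction on
$Y\cap V$. Being a product of two commuting skew-symmetric operators, $S$ is
symmetric on $Y$, and
\begin{equation}\label{Sbd}
  \|Sf\| \,\le\, 2\,\|f\|\,, \qquad \|Sf\|_V \,\le\, 2e\,\|f\|_V\,.
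\end{equation}
Given $\delta \in (0,\frac14]$, we define the functional and its dissipation by
\[
  J \,=\, 1 + \delta S\,, \qquad \Phi(f) \,=\, \langle f,Jf\rangle\,, \qquad
  D(f) \,=\, \|f\|_V^2 + \eps^{-2}\,\|f\|_*^2\,.
\]
This agrees with \eqref{Phiintro}. Since $2\|f\|_V\|f\|_* \le \eps D(f)$,
estimates \eqref{Sbd} and \eqref{interp} imply, for all $f \in Y\cap V$,
\begin{equation}\label{equiv}
  \frac12\,\|f\|^2 \,\le\, \Phi(f) \,\le\, \frac32\,\|f\|^2\,, \qquad
  \|f\|^2 \,\le\, C\,\eps\,D(f)\,.
\end{equation}

\begin{prop}\label{prop:lyap}
One can choose $\delta \in (0,\frac14]$ and $c_1 > 0$, independently of $\alpha$,
so that
\begin{equation}\label{lyap}
  \Bigl\langle Af + \frac{\alpha}{8\pi}\,\partial_\theta Mf\,,\,Jf\Bigr\rangle
  \,\ge\, c_1\,D(f)\,, \qquad \hbox{for all } f \in Z\cap V\,.
\end{equation}
\end{prop}

\begin{proof}
We integrate by parts in $\theta$ and apply Lemma~\ref{lem:diff}. As
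$|\alpha|\eps^3 \le 1$, $|\alpha|\eps \ge \eps^{-2} - 1$, and
$\|f\|_*^2 \le 2\|f\|_V^2$, we get
\[
  \alpha\,\langle\partial_\theta Mf,Sf\rangle \,=\, |\alpha|\,
  \langle Mf,(U_\eps - U_{-\eps})f\rangle \,\ge\, c_0\,\eps^{-2}\|f\|_*^2 -
  C\|f\|_V^2\,.
\]
In addition $|\langle Af,Sf\rangle| \le 2e\|f\|_V^2$ by \eqref{Sbd}. Taking
\eqref{gap} and \eqref{skew} into account, we see that the left-hand side of
\eqref{lyap} is at least
\[
  \Bigl(\frac23 - C\delta\Bigr)\|f\|_V^2 + \frac{c_0\delta}{8\pi}\,
  \eps^{-2}\,\|f\|_*^2\,.
\]
It remains to take $\delta$ so small that $C\delta \le \frac13$.
\end{proof}

The constant $\delta$ is now fixed once and for all.

\begin{rem}\label{rem:linear}
By \eqref{equiv} and \eqref{lyap}, the linearized semigroup on $Z$ has norm at
most $\sqrt3\,\exp(-c(1+|\alpha|)^{1/3}\tau)$ for some $c > 0$. Taking Laplace
transforms, we recover the upper bound $C(1+|\alpha|)^{-1/3}$ of \cite{LWZ} for
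the resolvent on the imaginary axis. The matching lower bound in \cite{LWZ} shows
that the exponent $1/3$ cannot be increased if the prefactor is to remain
independent of $\alpha$. Our argument does not give the spectral bound of order
$|\alpha|^{1/2}$ which is also proved there, and which is not needed for
Theorem~\ref{thm:main}.
\end{rem}

\section{Nonlinear stability and decay of the non-radial part}\label{sec4}

Let $w = \alpha G + gf$ be the solution of \eqref{weq} with initial data
$w_0 \in \alpha G + X_1$. We check in Section~\ref{subsec5.2} that
$f(\tau) \in \cH$ for all $\tau \ge 0$, hence $f_\perp(\tau) \in Z$, and that
equation \eqref{feq} may be tested against $f$ and against $Jf_\perp$. We
abbreviate $\Phi = \Phi(f_\perp(\tau))$ and $D = D(f_\perp(\tau))$.

\subsection{Two differential inequalities}\label{subsec4.1}

\begin{lem}\label{lem:nonlin}
There is an absolute constant $K > 0$ such that, for almost all $\tau > 0$,
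\begin{align}\label{ineq1}
  \frac12\,\frac{\D}{\D\tau}\|f\|^2 \,&\le\, \bigl(-1 + KD^{1/2}\bigr)\,\|f\|^2\,,\\
  \label{ineq2}
  \frac12\,\frac{\D}{\D\tau}\,\Phi \,&\le\, \bigl(-c_1 + K\eps^{1/2}\|f\|\bigr)\,D\,.
\end{align}
\end{lem}

\begin{proof}
We first test \eqref{feq} against $f$. The term containing $\alpha$ vanishes by
\eqref{skew}, and $\langle Af,f\rangle \ge \|f\|^2$ by \eqref{gap}. Since
$\div v[f] = 0$ and $\xi\cdot v[f_r] = 0$, it follows from \eqref{Nbd} and
\eqref{BS2} that
\[
  \langle N(f,f),f\rangle \,=\, \frac14\int_{\R^2}\bigl(\xi\cdot v[f_\perp]\bigr)
  f^2\dd\xi \,\le\, C\,\|f_\perp\|_V\|f\|^2 \,\le\, C\,D^{1/2}\|f\|^2\,.
\]
This proves \eqref{ineq1}.

We next test \eqref{feq} against $Jf_\perp$, which belongs to $Y\cap V$. The
radial part of $f$ does not contribute to the linear terms, so
Proposition~\ref{prop:lyap} gives
\[
  \frac12\,\frac{\D}{\D\tau}\,\Phi + c_1D \,\le\, \langle N(f,f),Jf_\perp\rangle\,.
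\]
As $N(f_r,f_r) = 0$, we have $N(f,f) = N(f_\perp,f) + N(f_r,f_\perp)$. Hence, by
\eqref{Nbd} and \eqref{Sbd},
\[
  \langle N(f,f),Jf_\perp\rangle \,\le\, C\,\Bigl(\|v[f_\perp]\|_{L^\infty}\|f\| +
  \|v[f_r]\|_{L^\infty}\|f_\perp\|\Bigr)\,D^{1/2}\,.
\]
According to \eqref{BS1} and \eqref{equiv}, both $\|v[f_\perp]\|_{L^\infty}$ and
$\|f_\perp\|$ are bounded by $C(\eps D)^{1/2}$. Moreover
$\|v[f_r]\|_{L^\infty} \le C\|f\|$ by \eqref{BS3}. This proves \eqref{ineq2}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec4.2}

In view of \eqref{equiv}, there is an absolute constant $\kappa > 0$ such that
$2\mu\Phi \le c_1D/2$, where $\mu = \kappa/\eps$. Let $\rho = c_1/(2K)$, and
suppose that
\begin{equation}\label{boot}
  \eps^{1/2}\,\|f(\tau)\| \,\le\, \rho\,, \qquad \hbox{for all } \tau \in [0,T]\,.
\end{equation}
On that interval, \eqref{ineq2} implies $\Phi' + 2\mu\Phi + c_1D/2 \le 0$, and
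therefore
\begin{equation}\label{integrated}
  e^{2\mu\tau}\,\Phi(\tau) + \frac{c_1}{2}\int_0^\tau e^{2\mu t}D(t)\dd t
  \,\le\, \Phi(0) \,\le\, \frac32\,\|f_\perp(0)\|^2\,.
\end{equation}
The first term in \eqref{integrated} yields
\begin{equation}\label{final2}
  \|f_\perp(\tau)\| \,\le\, \sqrt3\,e^{-\mu\tau}\,\|f_\perp(0)\|\,, \qquad
  \tau \in [0,T]\,.
\end{equation}
The second term and the Cauchy-Schwarz inequality yield
\[
  K\int_0^\tau D(t)^{1/2}\dd t \,\le\, K\Bigl(\frac{3}{2\mu c_1}\Bigr)^{1/2}
  \|f_\perp(0)\| \,\le\, K'\eps^{1/2}\,\|f(0)\|\,, \qquad
  K' \,=\, K\Bigl(\frac{3}{2\kappa c_1}\Bigr)^{1/2}\,.
\]

We now set $\rho_0 = \min(\rho/3\,,\,(\log 2)/K')$ and
$C_1 = \sqrt{4\pi}\,\rho_0$, so that \eqref{basin} reads
$\eps^{1/2}\|f(0)\| \le \rho_0$. Under this assumption, Gronwall's lemma applied
to \eqref{ineq1} gives
\begin{equation}\label{final1}
  \|f(\tau)\| \,\le\, e^{-\tau}\,e^{K'\rho_0}\,\|f(0)\| \,\le\,
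  2\,e^{-\tau}\,\|f(0)\|\,, \qquad \tau \in [0,T]\,.
\end{equation}
Thus \eqref{boot} holds for small $T$, and whenever it holds it improves to
$\eps^{1/2}\|f(\tau)\| \le 2\rho/3$. By continuity, \eqref{boot} is valid for all
$T > 0$, and so are \eqref{final1} and \eqref{final2}. These two estimates imply
\eqref{decay1} and \eqref{decay2}. \hfill$\Box$

\section{Appendix}\label{sec5}

\subsection{Bounds on the velocity field}\label{subsec5.1}

\begin{lem}\label{lem:BS}
For all $f \in V$ we have
\begin{align}\label{BS1}
  \|v[f]\|_{L^\infty}^2 \,&\le\, C\,\|f\|_V\|f\|_*\,, \\ \label{BS2}
  \|\xi\cdot v[f]\|_{L^\infty} \,&\le\, C\,\|f\|_V\,, \\ \label{BS3}
  \|v[f_r]\|_{L^\infty} \,&\le\, C\,\|f\|\,.
\end{align}
\end{lem}

\begin{proof}
For $u \in V$, let $I(u) = \sup_\xi\int_{\R^2}|u(\eta)|\,|\xi-\eta|^{-1}\dd\eta$.
The kernel $1/r$ lies in $L^{4/3} + L^4$, and $(1+r)^{-1}$ lies in $L^4$. The
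inequalities of H\"older and Sobolev, together with
$\|u\|^2 = -\langle u,\xi\cdot\nabla u\rangle \le \|ru\|\,\|\nabla u\|$, give
\[
  I(u) \,\le\, C\bigl(\|u\|_{L^4} + \|u\|_{L^{4/3}}\bigr) \,\le\,
  C\bigl(\|\nabla u\| + \|(1+r)u\|\bigr) \,\le\, C\bigl(\|\nabla u\| + \|ru\|\bigr)\,.
\]
Applying this to $u(\lambda\,\cdot)$, we find
$I(u) \le C(\lambda\|\nabla u\| + \lambda^{-1}\|ru\|)$ for all $\lambda > 0$,
hence
\[
  I(u)^2 \,\le\, C\,\|\nabla u\|\,\|ru\|\,.
\]
The choice $u = gf$ gives \eqref{BS1}, because $\|\nabla(gf)\| \le C\|f\|_V$ and
$\|rgf\|^2 \le 8\|f\|_*^2$. Next, the identity
$\xi\cdot(\xi-\eta)^\perp = \eta\cdot(\xi-\eta)^\perp$ shows that
$2\pi|\xi\cdot v[f]| \le I(rgf)$, and \eqref{BS2} follows since
$\|\nabla(rgf)\| + \|r^2gf\| \le C\|f\|_V$. Finally, Stokes' formula gives
$2\pi r\,|v[f_r]| = \bigl|\int_{|\eta|<r}gf_r\dd\eta\bigr| \le
\sqrt{\pi}\,r\,\|f\|$, which implies \eqref{BS3}.
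\end{proof}

\subsection{Regularity and conservation of moments}\label{subsec5.2}

If $w$ solves \eqref{weq}, then $F = w/g$ solves
$\partial_\tau F + AF = N(F,F)$. For $T > 0$, consider the space
\[
  E_T \,=\, C^0([0,T],L^2)\cap L^2((0,T),V)\cap H^1((0,T),V')\,.
\]
By the standard variational theory \cite[Chapter~3]{LM}, the linear problem
$\partial_\tau F + AF = h$ with $F(0) \in L^2$ and $h \in L^2((0,T),V')$ has a
unique solution in $E_T$, with a bound that is uniform for $T \le 1$. From
\eqref{Nbd} and \eqref{BS1} we get
$\|N(F_1,F_2)\|_{V'} \le C\|F_1\|_V^{1/2}\|F_1\|^{1/2}\|F_2\|$, and therefore
\[
  \|N(F_1,F_2)\|_{L^2((0,T),V')} \,\le\, C\,T^{1/4}\,\|F_1\|_{E_T}\|F_2\|_{E_T}\,.
\]
The contraction principle then produces a solution of the nonlinear equation in
$E_T$, for a time $T$ that depends only on an upper bound on $\|F(0)\|$. This
solution satisfies Duhamel's formula, so it coincides with the mild solution.
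Since the latter is bounded in $L^2$ on bounded time intervals, we can iterate
the argument, and we conclude that $F \in E_T$ for all $T > 0$. The same is true
of $f = F - \frac{\alpha}{4\pi}g$ and of $f_\perp$.

The operator $J$ is bounded and symmetric on $Y$, and bounded on $Y\cap V$. The
usual mollification in time thus shows that $\|f\|^2$ and $\Phi(f_\perp)$ are
locally absolutely continuous, with derivatives
$2\langle\partial_\tau f,f\rangle$ and $2\langle\partial_\tau f,Jf_\perp\rangle$,
respectively.

Finally, the formula in \eqref{Nbd} gives $\langle N(F,F),g\rangle = 0$ and
$\langle N(F,F),\xi_ig\rangle = \int w\,(K_{BS}*w)_i\dd\xi = 0$, the last
equality because $K_{BS}$ is odd. As $Ag = 0$ and $A(\xi_ig) = \frac12\xi_ig$, it
follows that $\langle F,g\rangle$ and $e^{\tau/2}\langle F,\xi_ig\rangle$ do not
depend on time. Hence $f(\tau) \in \cH$ for all $\tau \ge 0$ if $f(0) \in \cH$.

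\end{document}
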